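\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}{{\rm pr}}
\newcommand{\sltwohat}{\widehat{\mathfrak{sl}}_2}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{An Elementary Proof of the Modular Transformation\\ of Affine Jack's Polynomials for $\sltwohat$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hara computed the action of $SL_2(\Z)$ on the affine Jack's polynomials for $\sltwohat$ in terms of Macdonald's polynomials and Gamma functions.
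We prove his theorem directly from the defining differential equation.
A polynomial of level $K$ is written as a convergent real integral over $K$ angles, and $\tau\mapsto-1/\tau$ becomes a reflection of the angles.
No representation theory and no regularization of integrals are needed.
The proof works for every real coupling constant $k>0$, and it also gives the closed formulas at levels one and two.
\end{abstract}

\section{Introduction}

The affine Jack's polynomials of Etingof and Kirillov Jr.\ \cite{EK} are theta functions which deform the characters of an affine Lie algebra. They depend on a coupling constant $k$, the characters being the case $k=1$. Like the characters, those of a fixed level $K$ span a projective representation of $SL_2(\Z)$. For $\sltwohat$ and positive integer $k$, the main theorem of Hara \cite[Theorem 4.10]{H} gives the matrices of this representation. The matrix of $S$ consists of special values of Macdonald's polynomials, conjugated by an explicit diagonal matrix of Gamma functions.

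The proof in \cite{H} starts from the expression of the polynomials as traces of intertwiners. The Wakimoto representation and its BRST resolution turn the traces into $(k-1)$-fold integrals on the elliptic curve. These diverge and are defined by analytic continuation in the exponents. The matrix is then found from relations among contours, a vanishing theorem and the shift operator. Felder, Stevens and Varchenko \cite{FSV1} obtained the corresponding matrix for conformal blocks by the same last steps, taking the integrals from \cite{FV}. Earlier, Kirillov Jr.\ \cite{Ki} had identified the representation by means of the equivalence between the tensor categories of affine Lie algebras and of quantum groups.

We give a proof which quotes only classical theta function identities, Selberg's integral and the three-term recurrence of Macdonald's polynomials. The idea is to integrate over $K$ variables instead of $k-1$. Section \ref{sec:def} recalls the definition. In Section \ref{sec:int} we show that the polynomials are absolutely convergent integrals over $K$ points of a circle divided into four arcs. In Section \ref{sec:mod}, Cauchy's theorem gives linear relations among these integrals. Certain products of sines and cosines obey the same relations, and the matrix of $S$ is read off from them. The result, Theorem \ref{thm:main}, is Hara's theorem with all its constants, extended to real $k>0$. Section \ref{sec:low} derives his formulas for $K=1,2$. His $(k-1)$-fold integral formula is neither used nor reproved.

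The integrals are of a type studied by Dotsenko and Fateev \cite{DF}, Mimachi \cite{Mi} and Nagoya \cite{N}, and the trigonometric products come from Rosengren \cite{R}. Subsection \ref{subsec:relation} says what is owed to each.

\section{Affine Jack's polynomials}
\label{sec:def}

Fix a real number $k>0$ and an integer $K\geq0$. The indices $m,n$ run over $0,1,\dots,K$. Set
\[
\kappa=K+2k,\qquad
\Delta_n=\frac{(n+k)^2}{4\kappa}-\frac k8=\frac{n(n+2k)}{4\kappa}-\frac{kK}{8\kappa}.
\]
We use the coordinates $(z,u,\tau)$ of \cite{H}, with $\tau$ in the upper half-plane $\HH$, and put $x=2z$, $p=e^{2\pi i\tau}$. For the dominant weight $\hat\lambda=n\bar\Lambda_1+K\Lambda_0$ and the simple roots $\alpha_0,\alpha_1$ we have
\[
e^{\hat\lambda}=e^{\pi inx}e^{2\pi iKu},\qquad e^{-\alpha_0}=pe^{2\pi ix},\qquad e^{-\alpha_1}=e^{-2\pi ix}.
\]
The symbol $(1+\cdots)$ stands for a power series in $e^{-\alpha_0},e^{-\alpha_1}$ with constant term $1$.

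Theta functions are collected in Appendix \ref{app}. We write $\vt_1$ for $\vt_1(x|\tau)$, whereas $\vt_2,\vt_3,\vt_4$ without an argument are the values at $x=0$. A prime denotes $\partial_x$ and a dot denotes $\partial_\tau$. Real powers of $\tau/i$, $\eta$, $\vt_2$, $\vt_3$, $\vt_4$ are taken positive on the imaginary axis.

In \cite{EK,H}, $\widehat J_{\hat\lambda}$ is the series $e^{\hat\lambda}(1+\cdots)$ which is invariant under the affine Weyl group $\widehat W$ and for which $\hat\delta^k\widehat J_{\hat\lambda}$ is an eigenfunction of the Calogero--Sutherland operator $\widehat L_k$ with eigenvalue $(\hat\lambda+k\hat\rho,\hat\lambda+k\hat\rho)=(n+k)^2/2$. Here $\hat\delta=ip^{-1/8}e^{4\pi iu}\vt_1$, and on functions of level $\kappa$
\[
-2\pi^2\widehat L_k=\partial_x^2+k(k-1)(\log\vt_1)''-2\pi i\kappa\,\partial_\tau .
\]
The normalized polynomial is $J_{n\bar\Lambda_1,K}=p^{\Delta_n}\widehat J_{\hat\lambda}$. We write it as $e^{2\pi iKu}J_n(x,\tau)$. The eigenvalue equation then says that the displayed operator kills $\vt_1^kJ_n$. Since $4\pi i\dot\vt_1=\vt_1''$, the definition takes the following form.

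\begin{define}
\label{def:J}
The normalized affine Jack's polynomial $J_n$ is determined by two conditions:
\begin{itemize}
\item[(1)] $J_n=p^{\Delta_n}e^{\pi inx}(1+\cdots)$, and $e^{2\pi iKu}J_n$ is $\widehat W$-invariant;
\item[(2)] $J=J_n$ satisfies
\begin{equation}
2\pi i\kappa\,\dot J=J''+2k\frac{\vt_1'}{\vt_1}J'-\frac{kK}{2}\frac{\vt_1''}{\vt_1}J.
\label{eq:heat}
\end{equation}
\end{itemize}
\end{define}

The usual uniqueness argument holds for all $k>0$. A maximal weight $\hat\mu<\hat\lambda$ in the difference of two solutions would be dominant and would have the same eigenvalue as $\hat\lambda$. But the two eigenvalues differ by $(\hat\lambda-\hat\mu,\hat\lambda+\hat\mu+2k\hat\rho)>0$. Existence and convergence are part of Theorem \ref{thm:int}.

\section{Integral formula via theta functions of level one}
\label{sec:int}

\subsection{An ordinary differential equation}

Let $X=\vt_3(x|2\tau)$ and $Y=\vt_2(x|2\tau)$. The orbit sums of $\Lambda_0$ and $\Lambda_1$ are $e^{2\pi iu}X$ and $e^{2\pi iu}p^{-1/4}Y$. So every form (homogeneous polynomial) of degree $K$ in $X,Y$ with coefficients depending on $\tau$ has the invariance required in Definition \ref{def:J}.

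Let $\pr_2,\pr_3,\pr_4$ be the projections of the space of quadratic forms associated with the basis $XY$, $X^2+Y^2$, $X^2-Y^2$, in this order. For a product $\Pi=L_1\cdots L_K$ of linear forms, let $\Pi_j=\Pi/L_j$ and $\Pi_{ij}=\Pi/(L_iL_j)$. Define linear operators on forms of degree $K$ by
\[
\Omega_a\Pi=\sum_{i<j}\Pi_{ij}\,\pr_a(L_iL_j)\qquad(a=2,3,4).
\]
They are well defined because the right side is symmetric and multilinear in the $L_j$. Their sum is the scalar $K(K-1)/2$.

\begin{lem}
\label{lem:ode}
Let $F$ be a form of degree $K$ with coefficients depending on $\tau$, and let $dF/d\tau$ be obtained by differentiating the coefficients. Then $J=F(X,Y)$ satisfies \eqref{eq:heat} if
\begin{equation}
\kappa\frac{dF}{d\tau}+2\sum_{a=2}^4\frac{\dot\vt_a}{\vt_a}\,\Omega_aF+3kK\frac{\dot\eta}{\eta}F=0.
\label{eq:ode}
\end{equation}
\end{lem}

\begin{proof}
A linear form $L$ with constant coefficients satisfies $2\pi i\dot L=L''$. For a product $J=\Pi$ of such forms, the right side of \eqref{eq:heat} minus the left side is therefore
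\begin{equation}
-\sum_{i<j}\Pi_{ij}\bigl(L_i''L_j-2L_i'L_j'+L_iL_j''\bigr)
-2k\sum_j\Pi_j\Bigl(L_j''-\frac{\vt_1'}{\vt_1}L_j'+\frac{\vt_1''}{4\vt_1}L_j\Bigr).
\label{eq:brackets}
\end{equation}
The first bracket is $\partial_y^2\,L_i(x+y)L_j(x-y)$ at $y=0$. By \eqref{eq:add1}, \eqref{eq:add2} and $\vt_a''(0)=4\pi i\dot\vt_a$, it equals $4\pi i\sum_a(\dot\vt_a/\vt_a)\,\pr_a(L_iL_j)$.

For the second bracket, consider the Wronskian $W=XY'-X'Y$. Differentiating \eqref{eq:add2} once gives $W=-\pi\eta^3\vt_1$. Every $L$ satisfies
\[
WL''-W'L'+(X'Y''-X''Y')L=0,
\]
and the heat equations for $X$, $Y$ and $\vt_1$ give
\[
2(X'Y''-X''Y')=W''-2\pi i\dot W=\Bigl(\frac{\vt_1''}{2\vt_1}-6\pi i\frac{\dot\eta}{\eta}\Bigr)W.
\]
So the second bracket is $3\pi i(\dot\eta/\eta)L_j$. Thus \eqref{eq:brackets} is $-2\pi i$ times the left side of \eqref{eq:ode} for $F=\Pi$. The lemma follows because such products span the forms of degree $K$.
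\end{proof}

\subsection{Integral formula}

Put
\begin{equation}
\gamma=\frac1{2\kappa},\qquad \beta=\Bigl(k+\frac12\Bigr)\gamma,
\qquad\text{so that}\qquad 4\beta+2\gamma(K-1)=1.
\label{eq:balance}
\end{equation}
Let $0<\varphi<\pi/4$ and $c=\cos4\varphi$. The zeros of $\cos4t-c$ divide the circle $\R/\pi\Z$ into four arcs, which we represent by the intervals
\[
A_1=\bigl(\varphi-\tfrac\pi2,-\varphi\bigr),\quad A_2=(-\varphi,\varphi),\quad
A_3=\bigl(\varphi,\tfrac\pi2-\varphi\bigr),\quad A_4=\bigl(\tfrac\pi2-\varphi,\tfrac\pi2+\varphi\bigr).
\]
For $\n=(n_1,n_2,n_3,n_4)\in\Z_{\geq0}^4$ with sum $|\n|=K$, define a form of degree $K$ by
\[
Z_\n(X,Y;\varphi)=\int\prod_{j=1}^K(X\cos t_j+Y\sin t_j)\,|\cos4t_j-c|^{\beta-1}
\prod_{i<j}|\sin(t_j-t_i)|^{2\gamma}\,dt .
\]
The domain consists of all $t_1<\dots<t_K$ with $n_r$ of the points in $A_r$ for each $r$. The integral converges absolutely since $\beta,\gamma>0$, and its coefficients are real.

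\begin{lem}
\label{lem:Z}
$\displaystyle \partial_cZ_\n=\Bigl(\frac{Kc}{2(1-c^2)}-\frac{\gamma\,\Omega_4}{1+c}+\frac{\gamma\,\Omega_2}{1-c}\Bigr)Z_\n.$
\end{lem}

\begin{proof}
\noindent{\it Step 1}: Put $w_j=e^{2it_j}$, $U=X+iY$, $V=X-iY$ and
\[
Q(w)=w^4-2cw^2+1,\qquad L(w)=U+wV,\qquad \Pi=\prod_jL(w_j).
\]
The powers of $e^{it_j}$ cancel by \eqref{eq:balance}, so $Z_\n=\int\Phi\Pi\,dw$, where $\Phi$ is a constant multiple of a branch of $\prod_jQ(w_j)^{\beta-1}\prod_{i<j}(w_j-w_i)^{2\gamma}$. Let
\[
G(w)=(w^3-cw)U+(cw^2-1)V,\qquad E(w)=w^2U+cwV.
\]
Expanding in $U$ and $V$, one checks that
\begin{gather}
\partial_wG=3E-cL,\qquad G\,\partial_wQ+2(c^2-1)L\,\partial_cQ=4QE,
\label{eq:one}\\
\frac{G_iL_j-G_jL_i}{w_i-w_j}-E_iL_j-E_jL_i=(w_iw_j-c)U^2+(1-cw_iw_j)V^2,
\label{eq:two}
\end{gather}
where $G_j=G(w_j)$ and so on. Since $U^2+V^2=2(X^2-Y^2)$, $U^2-V^2=4iXY$ and $UV=X^2+Y^2$, the right side of \eqref{eq:two} is $\bigl((1-c)\pr_4-(1+c)\pr_2\bigr)(L_iL_j)$. It follows that
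\begin{equation}
2(c^2-1)\,\partial_c(\Phi\Pi)+\sum_j\partial_{w_j}(\Phi\,G_j\Pi_j)
=\Phi\,\bigl(-Kc+2\gamma(1-c)\Omega_4-2\gamma(1+c)\Omega_2\bigr)\Pi .
\label{eq:exact}
\end{equation}
Indeed, by \eqref{eq:one} the terms in which no factor $w_j-w_i$ is differentiated add up to $\Phi\sum_j\Pi_j\bigl((4\beta-1)E_j-cL_j\bigr)$. As $4\beta-1=-2\gamma(K-1)$, the terms $E_j$ combine with the remaining terms to give \eqref{eq:two} for each pair.

\smallskip
\noindent{\it Step 2}: Shorten each $A_r$ by $\varepsilon$ at both ends, integrate \eqref{eq:exact}, and move $\partial_c$ outside the integral. The faces $w_i=w_j$ contribute nothing, because $\Phi$ vanishes there and has integrable derivatives. A face on which $w_j$ is a moving endpoint contributes, up to sign, the integral of
\[
\Phi\,\Pi_j\Bigl(G_j-2(c^2-1)L_j\frac{dw_j}{dc}\Bigr).
\]
For $\varepsilon=0$ the endpoint is a simple root of $Q$, so $dw_j/dc=-\partial_cQ/\partial_wQ$ and the bracket vanishes by \eqref{eq:one}. Hence the bracket is $O(\varepsilon)$ and the contribution is $O(\varepsilon^\beta)$, locally uniformly in $c$. Letting $\varepsilon\to0$ proves the lemma.
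\end{proof}

Let $d\nu_n=\prod_j(1-v_j^2)^{\beta-1}\prod_{i<j}(v_j-v_i)^{2\gamma}\,dv$ on $-1<v_1<\dots<v_n<1$. By Selberg's formula \cite{S} its total mass is
\begin{equation}
B_n=2^{n(2\beta-1)+\gamma n(n-1)}\prod_{j=0}^{n-1}
\frac{\Gamma(\beta+j\gamma)^2\,\Gamma((j+1)\gamma)}{\Gamma(2\beta+(n-1+j)\gamma)\,\Gamma(\gamma)}.
\label{eq:selberg}
\end{equation}
For $\tau\in i\R_{>0}$ we determine $\varphi$ by $\tan\varphi=b=Y(0)/X(0)$, where $X(0),Y(0)$ are the values at $x=0$. By \eqref{eq:add1} and \eqref{eq:add2},
\begin{equation}
\cos2\varphi=\vt_4^2/\vt_3^2,\qquad \sin2\varphi=\vt_2^2/\vt_3^2,\qquad 1+b^2=\vt_3^2/X(0)^2.
\label{eq:phi}
\end{equation}
In particular $0<\varphi<\pi/4$. Finally set
\[
\mu=\eta^{3-3k/\kappa}\,\vt_3^{4\beta-4},\qquad N_n=2^{-n(K-n)/\kappa}B_nB_{K-n}.
\]

\begin{thm}[Integral formula]
\label{thm:int}
The series $J_n$ exists and defines a holomorphic function on $\C\times\HH$. There is a constant $C>0$, independent of $n$, such that for $\tau\in i\R_{>0}$
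\[
\mu^KZ_{(0,K-n,0,n)}(X,Y;\varphi)=C\,N_n\,J_n(x,\tau).
\]
\end{thm}

\begin{proof}
Call the left side $F$. We check the two conditions of Definition \ref{def:J}.

\smallskip
\noindent{\it Step 1}: By \eqref{eq:phi}, $1+c=2\vt_4^4/\vt_3^4$, $1-c=2\vt_2^4/\vt_3^4$ and $1-c^2=64\eta^{12}/\vt_3^{12}$. So Lemma \ref{lem:Z} reads
\[
\kappa\frac{dZ_\n}{d\tau}+2\sum_a\frac{\dot\vt_a}{\vt_a}\Omega_aZ_\n
=K\Bigl((3\kappa+K-1)\frac{\dot\vt_3}{\vt_3}-3\kappa\frac{\dot\eta}{\eta}\Bigr)Z_\n .
\]
Since $\kappa(4-4\beta)=3\kappa+K-1$, the form $F$ satisfies \eqref{eq:ode}. This equation is linear with coefficients holomorphic on $\HH$. Hence $F$ extends holomorphically to $\HH$, and it solves \eqref{eq:heat} by Lemma \ref{lem:ode}.

\smallskip
\noindent{\it Step 2}: Substitute $\tan t=bv$ on $A_2$ and $\cot t=bv$ on $A_4$. On $A_2$ we have
\[
\cos4t-c=\frac{8b^2}{(1+b^2)^2}\,(1-v^2)(1-b^4v^2)\cos^4t,
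\]
and the same holds on $A_4$ with $\sin^4t$. The powers of $\cos t$ and $\sin t$ cancel by \eqref{eq:balance}. With $r_0=bY/X$ and $r_1=bX/Y$ we obtain
\[
F=\eta^{3K(1-k/\kappa)}\bigl(8X(0)^4\bigr)^{K(\beta-1)}\,b^{-K/2-n(K-n)/\kappa}\,X^{K-n}Y^n\,M(r_0,r_1),
\]
where $M$ is the integral of
\[
\prod_{i\leq n}(1+r_1v_i)\prod_{j>n}(1+r_0v_j)\prod_{i\leq n<j}(1-r_0r_1v_iv_j)^{2\gamma}
\prod_{j=1}^K(1-r_0^2r_1^2v_j^2)^{\beta-1}
\]
against $d\nu_n(v_1,\dots,v_n)\,d\nu_{K-n}(v_{n+1},\dots,v_K)$. It is a convergent power series with constant term $B_nB_{K-n}$. Reversing the signs and the order of either group of variables shows that $M$ is even in $r_0$ and in $r_1$. Now
\[
X=(1+\cdots),\quad Y=p^{1/4}e^{\pi ix}(1+\cdots),\quad b=2p^{1/4}(1+\cdots),\quad \eta=p^{1/24}(1+\cdots),
\]
so $r_j^2=4e^{-\alpha_j}(1+\cdots)$. Therefore $F=CN_n\,p^{\Delta}e^{\pi inx}(1+\cdots)$ with
\[
\Delta=\frac K8\Bigl(1-\frac k\kappa\Bigr)-\frac K8-\frac{n(K-n)}{4\kappa}+\frac n4=\Delta_n .\qedhere
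\]
\end{proof}

\section{Modular transformation}
\label{sec:mod}

We use the notation
\[
s(y)=\sin\frac{\pi y}{\kappa},\quad [n]!=\prod_{j=1}^ns(j),\quad
h=\frac{\pi}{2\kappa},\quad \xi_j=\Bigl(j+\frac k2+\frac14\Bigr)h,\quad \theta_n=\frac{\pi(n+k)}{\kappa}.
\]
As in \cite{H}, let $P_m(l)$ be the monic Macdonald's polynomial $P_{m\bar\Lambda_1}(q^{-l},q^l;q^2,q^{2k})$ at $q=e^{\pi i/\kappa}$. All we need is its recurrence, the Pieri rule \cite[Chapter VI, \S6]{M}: $P_0=1$, $P_1(l)=2\cos(\pi l/\kappa)$ and
\begin{equation}
2\cos\frac{\pi l}{\kappa}\,P_m(l)=P_{m+1}(l)+\frac{s(m)\,s(m+2k-1)}{s(m+k)\,s(m+k-1)}P_{m-1}(l)
\qquad(1\leq m<K).
\label{eq:pieri}
\end{equation}
Define
\begin{equation}
S_{mn}=\frac{\sigma}{s(k)}\,\Biggl(\prod_{j=0}^{m-1}\frac{s(j+k)}{s(j+1)}\Biggr)P_m(n+k)\,s(n+k),
\qquad
\sigma=\prod_{j=0}^{K-1}\frac{\cos\bigl((j+k+\frac12)h\bigr)}{\cos(jh)}.
\label{eq:S}
\end{equation}

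\subsection{$S$ transformation}

The transformation $\tau\mapsto-1/\tau$ will reverse the order of the four arcs. So we have to express $Z_{(m,0,K-m,0)}$ through the $Z_{(0,K-n,0,n)}$. It is convenient to rescale by a positive factor which is unchanged when $\n$ is reversed:
\begin{equation}
I_\n=Z_\n\;\prod_{r=1}^4\prod_{j=1}^{n_r}\sin(jh)\prod_{j=0}^{n_2+n_3-1}\tan\bigl((j+k+\tfrac12)h\bigr).
\label{eq:I}
\end{equation}
Let $\e_1,\dots,\e_4$ be the standard basis of $\Z^4$.

\begin{lem}
\label{lem:cauchy}
Let $|\n|=K-1$ and $y_r=\xi_{n_r}$, so that $y_1+y_2+y_3+y_4=\pi/2$. Then
\begin{equation}
\begin{aligned}
\cos(y_2-y_4)\,I_{\n+\e_1}&=\sin(y_1+y_4)\,I_{\n+\e_2}-\cos(y_1+y_2)\,I_{\n+\e_4},\\
\cos(y_2-y_4)\,I_{\n+\e_3}&=\cos(y_3+y_4)\,I_{\n+\e_2}+\sin(y_2+y_3)\,I_{\n+\e_4}.
\end{aligned}
\label{eq:rel}
\end{equation}
\end{lem}

\begin{proof}
Fix $K-1$ distinct points, with $n_r$ of them in $A_r$. As a function of the remaining variable $w=e^{2it}$, the integrand $\Phi\Pi$ in the proof of Lemma \ref{lem:Z} has a branch holomorphic in $|w|<1$. Its singularities on $|w|=1$ are integrable, so its integral around this circle is zero.

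Along the circle this branch differs from the integrand of $Z$ by a locally constant phase. As $t$ increases, the phase is multiplied by $e^{-2\pi i\gamma}=e^{-2ih}$ at each fixed point and by $-e^{-\pi i\beta}$ between consecutive arcs. Now integrate over the fixed points. Each of the $n_r+1$ positions of $t$ in $A_r$ gives $Z_{\n+\e_r}$, and
\[
\sum_{j=0}^{n_r}e^{-2ijh}=e^{-in_rh}\,\frac{\sin((n_r+1)h)}{\sin h}.
\]
With $z_r=\sin((n_r+1)h)\,Z_{\n+\e_r}$ we get
\[
\sum_{r=1}^4(-1)^re^{-i\psi_r}z_r=0,\qquad
\psi_{r+1}-\psi_r=(n_r+n_{r+1})h+\pi\beta=y_r+y_{r+1}.
\]
The forms $z_r$ have real coefficients, so $\sum_r(-1)^r\sin(\psi_r-\psi)z_r=0$ for every real $\psi$. Note that $\psi_3-\psi_1=\frac\pi2+y_2-y_4$ and $\psi_4-\psi_1=\frac\pi2+y_2+y_3$. The choices $\psi=\psi_3$ and $\psi=\psi_1$ give
\begin{align*}
\cos(y_2-y_4)\,z_1&=\sin(y_2+y_3)\,z_2-\sin(y_3+y_4)\,z_4,\\
\cos(y_2-y_4)\,z_3&=\sin(y_1+y_2)\,z_2+\cos(y_2+y_3)\,z_4.
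\end{align*}
Up to a common factor, $I_{\n+\e_r}$ equals $z_r$ for $r=1,4$ and $z_r\tan(y_2+y_3)$ for $r=2,3$. Since $\sum y_r=\pi/2$, this is \eqref{eq:rel}.
\end{proof}

The relations \eqref{eq:rel} have an elementary solution. Let
\[
f_n(\zeta)=\prod_{j=0}^{n-1}\sin(\xi_j+\zeta)\prod_{j=0}^{K-n-1}\cos(\xi_j+\zeta).
\]

\begin{lem}
\label{lem:model}
There are numbers $\sigma_{mn}$, independent of $\varphi$ and $\zeta$, such that
\begin{equation}
I_{(m,0,K-m,0)}=\sum_n\sigma_{mn}\,I_{(0,K-n,0,n)}
\qquad\text{and}\qquad
f_m(-\zeta)=\sum_n\sigma_{mn}\,f_n(\zeta).
\label{eq:sigma}
\end{equation}
\end{lem}

\begin{proof}
The products
\[
f_\n=\prod_{j=0}^{n_1-1}\sin(\xi_j-\zeta)\prod_{j=0}^{n_2-1}\cos(\xi_j+\zeta)
\prod_{j=0}^{n_3-1}\cos(\xi_j-\zeta)\prod_{j=0}^{n_4-1}\sin(\xi_j+\zeta)
\]
also satisfy \eqref{eq:rel}. Indeed, after division by $f_\n$ the relations are the expansions of $\sin(y_1-\zeta)$ and $\cos(y_3-\zeta)$ in the basis $\cos(y_2+\zeta)$, $\sin(y_4+\zeta)$. They are checked at $\zeta=-y_4$ and $\zeta=\frac\pi2-y_2$.

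As $\cos(y_2-y_4)>0$, the relations can be used to lower $n_1+n_3$ to zero. Apply the same sequence of reductions to $I_{(m,0,K-m,0)}$ and to $f_{(m,0,K-m,0)}=f_m(-\zeta)$.
\end{proof}

To find the $\sigma_{mn}$ we use two difference operators, which are interchanged by $\zeta\mapsto-\zeta$:
\[
(\D_\pm f)(\zeta)=\sin(2\xi_0+Kh\pm2\zeta)\,f(\zeta)-\sin(2\xi_0\pm2\zeta)\,f(\zeta\pm h).
\]
Put $a_n^\pm=\sin(\theta_n\pm\theta_0)/(2\sin\theta_n)$, that is,
\[
a_n^+=\frac{s(K-n)}{2s(n+k)},\qquad a_n^-=\frac{s(n)}{2s(n+k)}.
\]
Then $a_K^+=a_0^-=0$ and
\begin{equation}
a_n^++a_n^-=\cos\theta_0,\qquad a_n^+e^{i\theta_n}+a_n^-e^{-i\theta_n}=e^{i\theta_0}\cos\theta_n .
\label{eq:a}
\end{equation}

\begin{lem}
\label{lem:D}
$\D_+f_n=\cos\theta_n\,f_n$ and $\D_-f_n=a_n^+f_{n+1}+a_n^-f_{n-1}$.
\end{lem}

\begin{proof}
Note that $Kh=\frac\pi2-\theta_0$. The first formula follows from
\[
\frac{f_n(\zeta+h)}{f_n(\zeta)}=\frac{2\sin(\xi_n+\zeta)\cos(\xi_{K-n}+\zeta)}{\sin(2\xi_0+2\zeta)}
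=\frac{\sin(2\xi_0+Kh+2\zeta)-\cos\theta_n}{\sin(2\xi_0+2\zeta)}.
\]
For the second put $\omega=2\zeta+2\xi_0-h$, so that $\D_-f=\cos\omega\,f(\zeta)+\sin(\omega-\theta_0)f(\zeta-h)$. Write $f_n=2\sin(\xi_{n-1}+\zeta)\cos(\xi_{K-n-1}+\zeta)\,\phi$. Then
\begin{gather*}
f_n(\zeta)=\bigl(\cos(\omega-\theta_0-h)-\cos\theta_n\bigr)\phi,\qquad
f_n(\zeta-h)=\sin(\omega-h)\,\phi,\\
f_{n\pm1}(\zeta)=\bigl(\cos h-\cos(\omega-\theta_0\pm\theta_n)\bigr)\phi,
\end{gather*}
where the last line serves as the definition of $f_{-1}$ and $f_{K+1}$. Both sides of the second formula now equal $(\cos\theta_0\cos h-\cos\theta_n\cos\omega)\phi$, the right side by \eqref{eq:a}.
\end{proof}

\begin{prop}
\label{prop:sigma}
$\displaystyle \sigma_{mn}=\frac{[m]!\,[K-m]!}{[n]!\,[K-n]!}\,S_{mn}.$
\end{prop}

\begin{proof}
The $f_n$ are linearly independent, because their eigenvalues $\cos\theta_n$ are distinct. We use the second identity of \eqref{eq:sigma} three times.

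First take $m=0$ and $\zeta=-\xi_0$. Only $f_0$ survives on the right, so $\sigma_{00}=f_0(\xi_0)/f_0(-\xi_0)=\sigma$.

Next take $m=0$ and apply $\D_-$, which multiplies $f_0(-\zeta)$ by $\cos\theta_0$. This gives
\[
(a_n^++a_n^-)\sigma_{0n}=a_{n-1}^+\sigma_{0,n-1}+a_{n+1}^-\sigma_{0,n+1},
\]
where terms with an index out of range are omitted. By induction $a_n^+\sigma_{0n}=a_{n+1}^-\sigma_{0,n+1}$, so
\[
\sigma_{0n}=\sigma\,\frac{s(n+k)}{s(k)}\,\frac{[K]!}{[n]!\,[K-n]!}.
\]

Finally apply $\D_+$ for general $m$. This gives $\cos\theta_n\,\sigma_{mn}=a_m^+\sigma_{m+1,n}+a_m^-\sigma_{m-1,n}$. Since $s(K-m+1)=s(m+2k-1)$, comparison with \eqref{eq:pieri} shows that
\[
\sigma_{mn}=\sigma_{0n}\,P_m(n+k)\prod_{j=0}^{m-1}\frac{s(j+k)}{s(K-j)}.
\]
The last two displayed formulas combine to the assertion.
\end{proof}

\subsection{Normalization}

Set
\[
g_n=\prod_{j=0}^{n-1}\frac{\Gamma\bigl(\frac{j+k}{\kappa}\bigr)}{\Gamma\bigl(\frac{j+1}{\kappa}\bigr)}\;
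\prod_{j=0}^{K-n-1}\frac{\Gamma\bigl(\frac{j+k}{\kappa}\bigr)}{\Gamma\bigl(\frac{j+1}{\kappa}\bigr)},
\]
so that
\begin{equation}
\frac{g_n}{g_{n+1}}=
\frac{\Gamma\bigl(\frac{n+1}{\kappa}\bigr)\,\Gamma\bigl(\frac{K+k-n-1}{\kappa}\bigr)}
{\Gamma\bigl(\frac{n+k}{\kappa}\bigr)\,\Gamma\bigl(\frac{K-n}{\kappa}\bigr)}.
\label{eq:g}
\end{equation}

\begin{lem}
\label{lem:norm}
For $\tau\in i\R_{>0}$ we have $\mu^KI_{(0,K-n,0,n)}=C'\,[n]!\,[K-n]!\;g_n^{-1}J_n$, with a constant $C'>0$ independent of $n$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:int} it is enough to compare the constants for $n$ and $n+1$. Put $\beta_n=\beta+n\gamma$ and $n'=K-1-n$. From \eqref{eq:selberg} and the duplication formula,
\[
\frac{B_{n+1}}{B_n}=\frac{\sqrt\pi}{\Gamma(\gamma)}\,\frac{\Gamma(\beta_n)}{\Gamma(\frac12+\beta_n)}\,
\frac{\Gamma((n+1)\gamma)\,\Gamma(\frac12-(n'+1)\gamma)}{\Gamma(\frac{n+k}{\kappa})}.
\]
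Divide this by the same expression with $n$ and $n'$ interchanged. Use $\beta_n+\beta_{n'}=\frac12$ and
\[
\frac{\Gamma(y)\Gamma(1-y)}{\Gamma(\frac12+y)\Gamma(\frac12-y)}=\cot\pi y,\qquad
\frac{\Gamma(y)}{\Gamma(\frac12-y)}=\frac{2^{1-2y}}{\sqrt\pi}\cos(\pi y)\,\Gamma(2y).
\]
The resulting factor $2^{(n'-n)/\kappa}$ cancels against the power of $2$ in $N_n$, and
\[
\frac{N_{n+1}}{N_n}=\cot(\pi\beta_n)\,\frac{\cos((n+1)h)}{\cos((n'+1)h)}\,\frac{g_n}{g_{n+1}}.
\]
From $n$ to $n+1$ the factor in \eqref{eq:I} is multiplied by $\tan(\pi\beta_n)\sin((n+1)h)/\sin((n'+1)h)$. The product of the two ratios is $\dfrac{s(n+1)}{s(K-n)}\,\dfrac{g_n}{g_{n+1}}$, as required.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $k>0$ be real and $K\in\Z_{\geq0}$.
\begin{itemize}
\item[(1)] $J_{n\bar\Lambda_1,K}(z,u,\tau+1)=e^{2\pi i\frac{2(n+k)^2-k\kappa}{8\kappa}}\,J_{n\bar\Lambda_1,K}(z,u,\tau)$.
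\item[(2)] With $S_{mn}$ as in \eqref{eq:S},
\[
J_{m\bar\Lambda_1,K}\Bigl(\frac z\tau,u-\frac{z^2}{\tau},-\frac1\tau\Bigr)
=\Bigl(\frac\tau i\Bigr)^{-\frac{(k-1)K}{2\kappa}}\sum_{n=0}^K\frac{g_m}{g_n}\,S_{mn}\,J_{n\bar\Lambda_1,K}(z,u,\tau).
\]
\item[(3)] If $k$ is an integer, then
\[
S_{mn}=\sqrt{\frac2\kappa}\;2^{k-1}\Biggl(\prod_{j=1}^{k-1}s(m+j)\Biggr)P_m(n+k)\,s(n+k).
\]
\end{itemize}
\end{thm}

For integer $k$ this is \cite[Theorem 4.10]{H} with its explicit matrix elements. The indices there are $m+k$ and $n+k$. Part (3) says that $S_{mn}=(-1)^{k-1}\frac{2}{\sqrt{2\kappa}}S(K,k)_{m+k,n+k}$, with $S(K,k)$ as in \cite[Proposition 4.6]{H}. The ratio \eqref{eq:g} is the value of $g_{n+k,K,k}/g_{n+k+1,K,k}$ stated with that theorem.

\begin{proof}
(1) This holds because $J_n=p^{\Delta_n}e^{\pi inx}(1+\cdots)$.

(2) Both sides are holomorphic, so we may assume $\tau\in i\R_{>0}$. Apply $(x,\tau)\mapsto(x/\tau,-1/\tau)$. By \eqref{eq:phi} and \eqref{eq:mod1}, $\varphi$ becomes $\frac\pi4-\varphi$ and $c$ becomes $-c$. By \eqref{eq:mod1} and \eqref{eq:mod2}, the linear form $\mu\cdot(X\cos t+Y\sin t)$ becomes
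\[
(\tau/i)^{\frac{1-k}{2\kappa}}\,e^{2\pi iz^2/\tau}\;\mu\cdot\bigl(X\cos(\tfrac\pi4-t)+Y\sin(\tfrac\pi4-t)\bigr),
\]
since $\frac32(1-\frac k\kappa)+2\beta-2+\frac12=\frac{1-k}{2\kappa}$. The exponential is cancelled by the shift of $u$. The reflection $t\mapsto\frac\pi4-t$ changes the sign of $\cos4t$ and carries the interval $A_r$ for $\frac\pi4-\varphi$ onto the interval $A_{5-r}$ for $\varphi$. Hence $e^{2\pi iKu}\mu^KI_{(0,K-m,0,m)}$ is transformed into
\[
(\tau/i)^{-\frac{(k-1)K}{2\kappa}}\,e^{2\pi iKu}\mu^KI_{(m,0,K-m,0)}.
\]
Now use \eqref{eq:sigma}, Proposition \ref{prop:sigma} and Lemma \ref{lem:norm}.

(3) Since $\prod_{j=0}^{m-1}s(j+k)/s(j+1)=\prod_{j=1}^{k-1}s(m+j)/s(j)$, we have to show that $\sigma=\sqrt{2/\kappa}\;2^{k-1}[k]!$. For integer $\kappa$ there are the classical products
\[
\prod_{j=0}^{\kappa-1}2s(j+\tfrac12)=2,\qquad \prod_{j=1}^{\kappa}2\sin(jh)=2\sqrt\kappa .
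\]
Put $R=\prod_{j=0}^{k-1}2s(j+\frac12)$. The substitution $j\mapsto K-1-j$ turns $\cos((j+k+\frac12)h)$ into $\sin((j+k+\frac12)h)$. Therefore
\begin{gather*}
\Biggl(\prod_{j=0}^{K-1}2\cos\bigl((j+k+\tfrac12)h\bigr)\Biggr)^2=\prod_{j=k}^{\kappa-k-1}2s(j+\tfrac12)=\frac{2}{R^2},\\
\prod_{j=0}^{K-1}2\cos(jh)=\prod_{j=2k+1}^{\kappa}2\sin(jh)=\frac{2\sqrt\kappa}{2^k[k]!\,R}.
\end{gather*}
All factors are positive, and the value of $\sigma$ follows.
\end{proof}

\subsection{Relation to earlier work}
\label{subsec:relation}

Passing from a torus with one marked point to a sphere with four is a known idea for Virasoro conformal blocks \cite{FLNO,P,HJS}. Here it takes the form of writing $J_n$ as a polynomial in $X$ and $Y$.

After a M\"obius transformation, $Z_\n$ is a special case of the integrals which Nagoya \cite{N} showed to solve the quantum sixth Painlev\'e equation. Lemma \ref{lem:Z} is a version of that result, proved by integration by parts in the manner of Aomoto \cite{A}. Its proof is short because our four exponents are equal.

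The contour argument in Lemma \ref{lem:cauchy} goes back to Dotsenko and Fateev \cite{DF}. Mimachi \cite{Mi} solved the connection problem for such integrals with generic exponents. He used twisted cycles and transformations of basic hypergeometric series, and the answer is given by $q$-Racah polynomials. See also Forrester and Rains \cite{FR}. Both papers find leading terms by rescaling and Selberg's formula, as we do in Theorem \ref{thm:int}.

The expansion of $f_m(-\zeta)$ in the $f_n(\zeta)$ is a special case of the generating function for $q$-Racah polynomials described by Rosengren \cite[Section 2.3]{R}. He also remarks there that the two bases are eigenbases of difference operators, each tridiagonal in the other basis. Lemma \ref{lem:D} is an explicit instance of this.

What is added here is the identification of these integrals with the affine Jack's polynomials, and the observation that the products $f_\n$ satisfy the same relations as the integrals. The latter removes the need for any hypergeometric summation. We are not aware of an earlier statement of Theorem \ref{thm:main} for non-integer $k$.

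\section{Levels one and two}
\label{sec:low}

For $K\leq2$ the equation \eqref{eq:ode} is diagonal and can be solved at once.

\begin{thm}
\label{thm:low}
For $K=1$,
\[
J_0=\eta^{-3k/\kappa}X,\qquad J_1=\eta^{-3k/\kappa}Y.
\]
For $K=2$,
\[
J_0+J_2=\Bigl(\frac{\vt_3}{\eta^3}\Bigr)^{\frac{k}{k+1}}\vt_3(x),\qquad
J_0-J_2=\Bigl(\frac{\vt_4}{\eta^3}\Bigr)^{\frac{k}{k+1}}\vt_4(x),\qquad
J_1=\Bigl(\frac{\vt_2}{2\eta^3}\Bigr)^{\frac{k}{k+1}}\vt_2(x).
\]
\end{thm}

\begin{proof}
For $K=1$ we have $\Omega_a=0$, so the two functions solve \eqref{eq:ode}. They clearly satisfy Definition \ref{def:J}(1).

For $K=2$ we have $\Omega_a=\pr_a$, so \eqref{eq:ode} has the solutions
\[
\eta^{-6k/\kappa}(\vt_2/2)^{-2/\kappa}XY,\qquad
\eta^{-6k/\kappa}(d_+X^2+d_-Y^2),\qquad \eta^{-6k/\kappa}(d_-X^2+d_+Y^2),
\]
where $2d_\pm=\vt_3^{-2/\kappa}\pm\vt_4^{-2/\kappa}$. Here $d_+\in1+p\,\C[[p]]$ and $d_-\in p^{1/2}\C[[p]]$. Hence these solutions satisfy Definition \ref{def:J}(1) for $n=1,0,2$ respectively. It remains to apply \eqref{eq:add1} and \eqref{eq:add2} with $y=0$.
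\end{proof}

Dividing by the case $k=1$, which gives the characters, and writing the theta constants as eta quotients, one obtains \cite[Theorem 5.1]{H}. In \cite{FSV2} these formulas are also found by solving first order equations in $\tau$.

\appendix
\section{Theta functions}
\label{app}

We use the standard functions and identities of \cite[Chapter XXI]{WW}, with period $1$ in place of $\pi$. The function $\vt_4$ is called $\vt_0$ in \cite{H}.
\begin{align*}
\vt_1(x|\tau)&=-i\sum_{j\in\Z+\frac12}(-1)^{j-\frac12}p^{j^2/2}e^{2\pi ijx}, &
\vt_2(x|\tau)&=\sum_{j\in\Z+\frac12}p^{j^2/2}e^{2\pi ijx},\\
\vt_3(x|\tau)&=\sum_{j\in\Z}p^{j^2/2}e^{2\pi ijx}, &
\vt_4(x|\tau)&=\sum_{j\in\Z}(-1)^jp^{j^2/2}e^{2\pi ijx}.
\end{align*}
Each satisfies $4\pi i\,\partial_\tau\vt=\partial_x^2\vt$. With $\eta=p^{1/24}\prod_{j\geq1}(1-p^j)$ we have $\vt_2\vt_3\vt_4=2\eta^3$ and $\vt_1'(0)=2\pi\eta^3$. Multiplying the series, and taking the sum and difference of the two indices as new indices, gives
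\begin{align}
X(x+y)X(x-y)\pm Y(x+y)Y(x-y)&=\begin{cases}\vt_3(x)\,\vt_3(y),\\ \vt_4(x)\,\vt_4(y),\end{cases}
\label{eq:add1}\\
X(x+y)Y(x-y)\pm Y(x+y)X(x-y)&=\begin{cases}\vt_2(x)\,\vt_2(y),\\ \vt_1(x)\,\vt_1(y).\end{cases}
\label{eq:add2}
\end{align}
Under $(x,\tau)\mapsto(x/\tau,-1/\tau)$, Jacobi's transformation gives
\begin{align}
(\eta,\vt_2,\vt_3,\vt_4)&\mapsto(\tau/i)^{1/2}\,(\eta,\vt_4,\vt_3,\vt_2),
\label{eq:mod1}\\
(X,Y)&\mapsto(\tau/i)^{1/2}\,e^{\pi ix^2/(2\tau)}\Bigl(\frac{X+Y}{\sqrt2},\frac{X-Y}{\sqrt2}\Bigr).
\label{eq:mod2}
\end{align}

\end{document}
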